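# The central limit theorem for Bergman measures without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelditch and Zhou proved a central limit theorem for the Bergman measures of a toric Kähler manifold. They asked whether it extends to non-toric manifolds, for instance to Okounkov bodies. We prove such a theorem on every polarized Kähler manifold, with the torus weights replaced by orders of vanishing or, more generally, by quasi-monomial valuations. The moment map is replaced by a Lipschitz function $H$. The theorem holds wherever $H$ is differentiable, and the toric rate $k^{-1/2}$ holds almost everywhere. This gives the error-function law for partial Bergman kernels in every dimension, without symmetry or analyticity. On an Okounkov body the first coordinate always satisfies the central limit theorem almost everywhere, but we show that the second can violate even the law of large numbers.

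## 1. Introduction

### 1.1. Setting

Let $X$ be a projective manifold of dimension $n$. Let $L$ be a line bundle with a smooth metric $e^{-\phi}$ such that $\omega=i\partial\bar\partial\phi>0$. Put
$$dV=\frac{\omega^n}{(2\pi)^n n!},\qquad \Delta f=\phi^{i\bar j}f_{i\bar j},\qquad |\partial f|^2=\phi^{i\bar j}f_if_{\bar j}.$$
Give $\mathcal H_k=H^0(X,L^k)$ its $L^2$ norm. Let $\Pi_k$ be the Bergman projection, $B_k(x)=\Pi_k(x,x)$ the Bergman function, and $T_k(f)=\Pi_kf$ the Toeplitz operator on $\mathcal H_k$.

A *quasi-monomial valuation* $v$ is given by:

- a birational morphism $\pi:X'\to X$ from a projective manifold;
- local coordinates $y$ centred at a point of $X'$, in which the Jacobian of $\pi$ is $y^\kappa$ times a unit;
- a vector $\beta\in[0,\infty)^n$.

If $\pi^*s=\sum a_\alpha(s)y^\alpha$ in a local frame, the value $v(s)$ and the log discrepancy of $v$ are
$$v(s)=\min\{\beta\cdot\alpha:a_\alpha(s)\ne0\},\qquad \operatorname{ld}(v)=\sum_j\beta_j(\kappa_j+1).$$

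**Definition.** An *admissible weight* is a sequence of functions
$$w_k(s)=\inf_{i\in I}\big(v_i(s)+c_ik\big),\qquad s\in\mathcal H_k,$$
where $I\neq\emptyset$, the $v_i$ are quasi-monomial, and $\sup_i(\operatorname{ld}(v_i)+|c_i|)<\infty$.

The basic example is the order of vanishing $\operatorname{ord}_Y$ along an irreducible subvariety $Y$. Up to rounding to integers, the filtrations of normal ample test configurations also have this form [BHJ, §5].

An admissible weight satisfies $w_{k+l}(su)\ge w_k(s)+w_l(u)$. It also satisfies $|w_k(s)|\le Ck$ for $s\neq0$, because the multiplicity of a divisor is bounded by its degree.

Choose an orthonormal basis $(s_j)$ of $\mathcal H_k$ such that each subspace $\{w_k\ge\lambda\}$ is spanned by basis vectors, and put $\lambda_j=w_k(s_j)$. The *weight operator* and the *Bergman measures* are
$$A_ks_j=\lambda_js_j,\qquad \mu_k^x=\frac1{B_k(x)}\sum_j|s_j(x)|^2\,\delta_{\lambda_j}.$$
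Thus $\mu_k^x$ is the spectral measure of $A_k$ in the coherent state $e_x$, the normalized reproducing kernel at $x$. If $r$ admissible weights have commuting weight operators, a joint eigenbasis defines $\mu_k^x$ on $\mathbb R^r$ in the same way. For $r=1$ there is no condition.

### 1.2. Previous results

Zelditch and Zhou [ZZ1] treat a toric manifold with a torus-invariant metric, where the $\lambda_j$ are the exponents of the monomials. For $x$ in the open orbit they prove a central limit theorem for $\mu_k^x$, with error $O(k^{-1/2})$ against suitable test functions. They ask for a non-toric version, and remark that on Okounkov bodies even a law of large numbers had not been formulated. The closest results that I know are the following.

- **With symmetry.** Flurin and Zelditch [FZ] found the entropy asymptotics of the toric measures. Ross and Singer [RS] and Zelditch and Zhou [ZZ2] proved the error-function law for partial Bergman kernels under a local or global holomorphic circle symmetry; see also Ioos [I]. Molag [M] obtains error-function kernels for special weights on $\mathbb C^d$, such as tensor products.
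- **In one variable.** Hedenmalm and Wennman [HW] proved the error-function law for weighted polynomials when the interface is a smooth Jordan curve near which the weight is real-analytic.
- **For smooth Toeplitz operators.** The spectral measures of $T_k(f)$ satisfy a central limit theorem when $f$ is smooth [ZZ3]. Weight operators are in general not of this form.
- **In general.** Finski [F] proved a law of large numbers for bounded multiplicative filtrations. For almost every $x$, the variable $\lambda/k$ concentrates at the initial speed $H(x)$ of the associated geodesic ray. Moreover $A_k-kT_k(H)=o(k)$ in normalized Schatten norms, and in operator norm if the filtration is finitely generated. This accuracy does not reach the fluctuation scale $\sqrt k$.

### 1.3. New results

**Theorem A.** For every admissible weight there are a Lipschitz function $H$ on $X$ and a constant $C_0$ such that $\Delta H\le C_0$ as a distribution and, for all large $k$,
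$$kT_k(H)-C_0\ \le\ A_k\ \le\ T_k(kH-\Delta H).\tag{1}$$
The right side denotes the Hermitian form $s\mapsto\int H\,(k|s|^2-\Delta|s|^2)\,dV$. Moreover,
$$\|A_k-kT_k(H)\|\le C\sqrt k,\qquad \operatorname{tr}|A_k-kT_k(H)|\le Ck^n,\tag{2}$$
$$\int(\lambda-kH(x))^2\,d\mu_k^x(\lambda)\le Ck\quad\text{for all }x\in X.\tag{3}$$

We call $H$ the *Hamiltonian* of the weight. By (3) and [F, Theorem 1.1] it agrees almost everywhere with the speed of the geodesic ray. Our proofs do not use this identification.

**Theorem B (central limit theorem).** Take one admissible weight, or $r$ admissible weights with commuting weight operators. Let $H=(H^1,\dots,H^r)$ be their Hamiltonians and put
$$\Sigma_{ab}=\operatorname{Re}\,\phi^{i\bar j}H^a_iH^b_{\bar j}.$$

1. Suppose $H$ is differentiable at $x$, as it is at almost every point. If $d(x_k,x)=O(k^{-1/2})$, then the law of $(\lambda-kH(x_k))/\sqrt k$ under $\mu_k^{x_k}$ converges weakly to the centred Gaussian with covariance $\Sigma(x)$.
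2. For almost every $x$ there is a constant $C_x$ such that, for all $t\in\mathbb R^r$ and all large $k$,
$$\left|\int e^{it\cdot(\lambda-kH(x))/\sqrt k}\,d\mu_k^x(\lambda)-e^{-t\cdot\Sigma(x)t/2}\right|\le \frac{C_x(1+|t|)^{2n+6}}{\sqrt k}.$$
In particular, the error against any Schwartz function is $O(k^{-1/2})$. On an open set where $H$ is $C^2$, the bound holds at every point, locally uniformly.

**Theorem B contains the toric theorem.** Put a vertex of the polytope at the origin, with its edges along the axes, and take the orders of vanishing along the divisors $\{z_a=0\}$. Then $A_k^az^\alpha=\alpha_az^\alpha$. With $\rho_a=\log|z_a|^2$, the mean of $\mu_k^x$ is $\nabla_\rho(k\phi+\log B_k)$. So $H=\nabla_\rho\phi$ is the moment map, and $\Sigma=\phi''(\phi'')^{-1}\phi''=\operatorname{Hess}_\rho\phi$.

For one weight, let $B_{k,\lambda}=\sum_{\lambda_j\ge k\lambda}|s_j|^2$ be the partial Bergman function. Let $\Phi$ be the standard normal distribution function.

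**Corollary (error-function law).** Suppose $H$ is differentiable at $x$, $dH(x)\ne0$, and $d(x_k,x)=O(k^{-1/2})$. Then, uniformly in $\lambda$,
$$k^{-n}B_{k,\lambda}(x_k)=\Phi\!\left(\frac{\sqrt k\,(H(x_k)-\lambda)}{|\partial H(x)|}\right)+o(1).$$
For almost every $\lambda$, the hypothesis on $x$ holds at almost every point of $\{H=\lambda\}$, with respect to $(2n-1)$-dimensional Hausdorff measure.

For $\operatorname{ord}_Y$ with $Y$ smooth, the regularity theorem of Ross and Witt Nyström [RW] shows that the geodesic speed is smooth near $Y$, with no critical points there outside $Y$. So for small $\lambda>0$ the corollary applies at *every* point of the interface. This removes the symmetry hypothesis from the leading-order theorem of [RS]. Unlike [RS, HW], we do not obtain complete asymptotic expansions.

**Sharpness.** Take $\mathbb P^1$ with the Fubini–Study metric and $w=\min(\operatorname{ord}_0,\operatorname{ord}_\infty)$. Then $\mu_k^z$ is the law of $\min(J,k-J)$, where $J$ is binomial with parameters $k$ and $m=|z|^2/(1+|z|^2)$. Hence $H=\min(m,1-m)$. On the equator the limit law is that of $-|N(0,1/4)|$, so differentiability cannot be dropped from Theorem B. Testing on $z^{k/2}$ shows that the order $\sqrt k$ in (2) is optimal.

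**Okounkov bodies.** Let $\nu$ be the lexicographic valuation of a flag of smooth subvarieties $Y_1\supset\dots\supset Y_n$. For each value $\alpha$ of $\nu$ on $\mathcal H_k$, let $s_\alpha$ be a unit vector in the line $\{\nu\ge\alpha\}\ominus\{\nu>\alpha\}$. The direct analogue of the toric measure is
$$\mathfrak m_k^x=\frac1{B_k(x)}\sum_\alpha|s_\alpha(x)|^2\delta_{\alpha/k},$$
a probability measure on the Okounkov body. Its first marginal is the rescaled Bergman measure of $\operatorname{ord}_{Y_1}$. So Theorem B always applies to the first coordinate, and to the whole measure when $X$ is a curve. In general it does not extend to the other coordinates.

**Theorem C.** There are a polarized Kähler surface and a flag such that
$$\liminf_{k\to\infty,\ k\text{ odd}}\ \int_X\operatorname{Var}_{\mathfrak m_k^x}(\alpha_2/k)\,dV(x)>0.$$
Hence, however they are centred, the measures $\mathfrak m_k^x$ do not satisfy an almost-everywhere law of large numbers.

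**Method.** The lower bound in (1) adapts the positivity arguments of Berndtsson [B2] and Berndtsson–Lempert [BL]. The upper bound comes from embedding $\mathcal H_k$ in $\operatorname{Hom}(\mathcal H_l,\mathcal H_{l+k})$ and letting $l\to\infty$. The same computation, applied to differential operators, shows that $H$ is Lipschitz. Inequality (1) is then accurate enough to propagate coherent states, as [ZZ3] does for smooth symbols.

## 2. Standard facts

Throughout, $\nabla$ is the Chern connection and $\nabla'$ is its $(1,0)$-part. For (F1)–(F4) see [DLM], [MM1, Chapters 4 and 7] and [MM2, Theorems 0.1 and 0.3].

**(F1)** For smooth $g$, we have $k^{-n}T_k(g)(x,x)\to g(x)$ in $C^2$. In particular $k^{-n}B_k\to1$ in $C^2$.

**(F2)** For all $j$ and $M$,
$$|\nabla^j\Pi_k(x,y)|\le C_{j,M}\,k^{n+j/2}(1+\sqrt k\,d(x,y))^{-M}.$$
In particular $\sup|\nabla^ju|\le Ck^{(n+j)/2}\|u\|$ for $u\in\mathcal H_k$.

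**(F3)** Let $y=\exp_x(\zeta+\bar\zeta)$ with $\zeta\in T^{1,0}_xX$ small, and identify $L_y$ with $L_x$ by radial parallel transport. Then, uniformly,
$$k^{-n}\Pi_k(x,y)=e^{-k|\zeta|^2/2}+O(k^{-1/2}),\qquad |\zeta|^2=\phi_{i\bar j}\zeta^i\bar\zeta^j.$$

**(F4)** Let $E$ be a Hermitian holomorphic vector bundle and $f,g\in C^\infty(X,\operatorname{End}E)$. On $H^0(X,L^l\otimes E)$, in operator norm,
$$T_l(f)T_l(g)=T_l\big(fg-l^{-1}\phi^{i\bar j}\nabla_if\,\nabla_{\bar j}g\big)+O(l^{-2}).$$

**(F5)** For a smooth section $g$ of $L^k$ and large $k$, Hörmander's estimate and the elliptic estimate on balls of radius $k^{-1/2}$ give
$$\|g-\Pi_kg\|\le Ck^{-1/2}\|\bar\partial g\|,\qquad \sup|g|\le C\big(k^{n/2}\|g\|+k^{-1/2}\sup|\bar\partial g|\big).$$

**(F6)** For $u\in\mathcal H_k$, integration by parts gives $\|\nabla u\|^2=nk\|u\|^2$. For a smooth $(1,0)$ vector field $\xi$ with values in $L^a$, it gives Tuynman's identity
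$$\Pi_{k+a}\nabla_\xi u=-\Pi_{k+a}\big((\operatorname{div}\xi)u\big).$$

**(F7)** There are $b\in\mathbb N$ and $c>0$ such that every $x$ has a peak section $\sigma\in\mathcal H_b$ with
$$|\sigma(x)|=1,\qquad|\sigma|^2\le1-c\,d(x,\cdot)^2.$$
In particular $\nabla\sigma(x)=0$. This is the usual construction of Tian. Cut off the $b$-th power of a local frame whose norm has a nondegenerate maximum $1$ at $x$. Then solve $\bar\partial$ with a weight having the pole $(n+1)\log d(x,\cdot)^2$. The correction vanishes to second order at $x$, and its $C^2$ norm is exponentially small in $b$.

**(F8)** (Berndtsson [B1, Theorem 1.2].) Let $e^{-\psi(\tau,\cdot)}$, $\tau\in\mathbb C$, be a smooth family of metrics on a line bundle $F\to X$, with semipositive curvature on $\mathbb C\times X$. Let $N_\tau$ be the induced $L^2$ norms on $H^0(X,K_X\otimes F)$, and $N_\tau^*$ the dual norms. Then $\log N_\tau^*(\xi(\tau))$ is subharmonic for every holomorphic family of functionals $\xi(\tau)$.

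## 3. The lower bound and the definition of $H$

Let $m_l(x)$ be the mean of $\mu_l^x$. Then $|m_l|\le Cl$, and
$$\operatorname{tr}(A_lT_l(g))=\int g\,m_lB_l\,dV.\tag{4}$$
Fix $k_0$ with $k_0\omega+\operatorname{Ric}\omega\ge\omega$, and put $C_1=1+\sup_i(\operatorname{ld}(v_i)+k_0|c_i|)$.

**Lemma 1.** For $k>k_0$ and $l\ge l(k)$, we have $A_k+C_1\ge(k-k_0)\,T_k(m_l/l)$.

*Proof.* Put $p=k-k_0$ and define
$$U_t(x)=\frac1l\log\int e^{t\lambda}\,d\mu_l^x(\lambda),\qquad N_t(s)^2=\int|s|^2e^{-pU_t}\,dV\quad(s\in\mathcal H_k).$$
Then $U_0=0$ and $\dot U_0=m_l/l$.

*Positivity.* The function $l\phi+\log B_l+lU_{\operatorname{Re}\tau}$ is the logarithm of a sum of squared moduli of holomorphic functions of $(\tau,x)$. Hence it is plurisubharmonic. Write $L^k=K_X\otimes F$. The metric on $F$ that induces $N_{\operatorname{Re}\tau}$ has curvature
$$k\omega+\operatorname{Ric}\omega+p\,i\partial\bar\partial U\ \ge\ \omega-\frac pl\,i\partial\bar\partial\log B_l.$$
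By (F1) this is nonnegative for $l\ge l(k)$, so (F8) applies.

*Growth.* In this step $t\geq0$, and constants may depend on everything except $t$. Fix a pair $(v,c)=(v_i,c_i)$. For a small fixed $\varepsilon$, consider the polydisc
$$P_t=\{|y_j|^2\le\varepsilon e^{-t\beta_j}\text{ for all }j\}\subset X'.$$
On $P_t$ a section $u\in\mathcal H_l$ satisfies $|\pi^*u|^2\le Ce^{-tv(u)}$. Since $w_l(u)\le v(u)+cl$, we get $U_t\le ct+C$ on $\pi(P_t)$. The monomials are orthogonal on $P_t$, so for every $\alpha$,
$$N_t(s)^2\ge C^{-1}e^{-pct}\int_{P_t}|\pi^*s|^2|y^\kappa|^2\ \ge\ C^{-1}|a_\alpha(s)|^2e^{-t(pc+\beta\cdot\alpha+\operatorname{ld}(v))}.\tag{5}$$

Let $(s_j^*)$ be the basis dual to $(s_j)$. The functional $s_j^*$ vanishes on $\{w_k\ge\lambda_j+1\}$. This subspace is the common kernel of the Taylor functionals $a_\alpha$, taken over all pairs $(v_i,c_i)$, with $\beta\cdot\alpha+ck<\lambda_j+1$. So $s_j^*$ is a finite linear combination of these functionals, and (5) gives
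$$N_t^*(s_j^*)^2\le Ce^{t(\lambda_j+C_1)}.$$

*Maximum principle.* Given complex numbers $\xi_j$, put $\xi(\tau)=\sum_j\xi_je^{-\tau(\lambda_j+C_1)/2}s_j^*$. The function $N^*_{\operatorname{Re}\tau}(\xi(\tau))^2$ is subharmonic and bounded on $\operatorname{Re}\tau\ge0$. It equals $\sum|\xi_j|^2$ on the imaginary axis, so it is at most $\sum|\xi_j|^2$ on the half-plane. By duality,
$$N_t(s)^2\ge\langle e^{-t(A_k+C_1)}s,s\rangle\qquad(t\ge0),$$
with equality at $t=0$. Differentiating at $t=0$ proves the lemma. ∎

Let $H'$ and $H''$ be weak-$*$ limit points of $m_l/l$ in $L^\infty(X)$. Lemma 1 gives $A_k\ge kT_k(H')-C_0$ for all $k>k_0$, with $C_0$ independent of $k$. Take the trace against $T_k(g)$, with $g\ge0$ smooth, and divide by $k^{n+1}$. By (4) and (F1) we obtain $\int gH''\,dV\ge\int gH'\,dV$. By symmetry $H'=H''$.

Thus $m_l/l$ has a weak-$*$ limit. We call it $H$. It satisfies the lower bound in (1), and for smooth $g$,
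$$\operatorname{tr}(A_lT_l(g))=l^{n+1}\Big(\int gH\,dV+o(1)\Big).\tag{6}$$

## 4. The upper bound

The first lemma is a standard consequence of complex interpolation; compare [F, §2].

**Lemma 2.** Let $A$ and $A'$ be self-adjoint operators on finite-dimensional Hilbert spaces $V$ and $V'$. Let $J:V\to V'$ be an isometric embedding that maps the spectral subspace $\{A\ge\lambda\}$ into $\{A'\ge\lambda\}$ for every $\lambda$. Then $A\le J^*A'J$.

*Proof.* The holomorphic function $e^{-\tau A'}Je^{\tau A}$ is bounded on $\operatorname{Re}\tau\ge0$ and has norm $1$ on the boundary. Hence $\|e^{-tA'}Js\|\le\|e^{-tA}s\|$ for $t\ge0$. Differentiate at $t=0$. ∎

Give $\operatorname{Hom}(\mathcal H_l,\mathcal H_{l+k})$ the Hilbert–Schmidt norm. The operator $\mathcal AD=A_{l+k}D-DA_l$ is self-adjoint, and the matrix units in the chosen bases are its eigenvectors. Therefore
$$D\in\{\mathcal A\ge\lambda\}\iff w_{l+k}(Du)\ge w_l(u)+\lambda\ \text{ for all }u.\tag{7}$$

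Fix $k$. For $F\in C^\infty(X,L^k)$ put $T_l(F)=\Pi_{l+k}F:\mathcal H_l\to\mathcal H_{l+k}$. We say that a sequence $(D_l)$ *has symbol* $F$ if
$$D_l=T_l(F+l^{-1}F_1)+O(l^{-2})$$
for some smooth $F_1$. We can apply (F4) to such sequences by taking $E$ to be a direct sum of powers of $L$. In particular, a composition of such sequences has as its symbol the product of their symbols.

**Lemma 3.** If $(D_l)$ has symbol $F$, then $l^{-n}\|D_l\|_{HS}^2\to\int|F|^2dV$, and
$$\liminf_{l\to\infty}\,l^{-n}\langle\mathcal AD_l,D_l\rangle\le q_k(F):=\int H\Big((n+1)k|F|^2+|\bar\partial F|^2-|\nabla'F|^2\Big)dV.$$

*Proof.* Put $g=2\operatorname{Re}\langle F_1,F\rangle$. By (F4),
$$D_l^*D_l=T_l\big(|F|^2+l^{-1}(g-|\bar\partial F|^2)\big)+O(l^{-2}),$$
$$D_lD_l^*=T_{l+k}\big(|F|^2+l^{-1}(g-|\nabla'F|^2)\big)+O(l^{-2}).$$
The first claim follows by taking the trace.

Next, $\langle\mathcal AD_l,D_l\rangle=\operatorname{tr}(A_{l+k}D_lD_l^*)-\operatorname{tr}(A_lD_l^*D_l)$. The remainders contribute $O(l^{n-1})$, because $\operatorname{tr}|A_l|=O(l^{n+1})$. Put $a_l=\operatorname{tr}(A_lT_l(|F|^2))$. By (6),
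$$\langle\mathcal AD_l,D_l\rangle=a_{l+k}-a_l+l^n\int H\big(|\bar\partial F|^2-|\nabla'F|^2\big)dV+o(l^n).$$
Also by (6), $a_l/l^{n+1}\to\int H|F|^2dV$. Summing the differences $a_{l+k}-a_l$ along a progression of step $k$ therefore shows that
$$\liminf_{l\to\infty}\, l^{-n}(a_{l+k}-a_l)\le(n+1)k\int H|F|^2dV.$$
This proves the second claim. ∎

For $s\in\mathcal H_k$ let $M_s:\mathcal H_l\to\mathcal H_{l+k}$ be multiplication by $s$. This sequence of operators has symbol $s$. By (7), the map $s\mapsto M_s$ sends $\{w_k\ge\lambda\}$ into $\{\mathcal A\ge\lambda\}$.

Let $A^{(l)}$ be the weight operator of $w_k$ for the norm $\|s\|_{(l)}^2=l^{-n}\|M_s\|_{HS}^2$. Lemma 2 gives
$$\langle A^{(l)}s,s\rangle_{(l)}\le l^{-n}\langle\mathcal AM_s,M_s\rangle.$$
As $l\to\infty$ these norms converge to the $L^2$ norm, so $A^{(l)}\to A_k$. Lemma 3 now gives $\langle A_ks,s\rangle\le q_k(s)$. Since $\Delta|s|^2=|\nabla's|^2-nk|s|^2$, we have
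$$q_k(s)=\int H\big(k|s|^2-\Delta|s|^2\big)dV.$$
This is the upper bound in (1).

## 5. Regularity of $H$

### The Laplacian

Comparing the two sides of (1) gives $\int(C_0|s|^2-H\Delta|s|^2)\,dV\ge0$ for all $s\in\mathcal H_k$ and $k>k_0$. If $g\ge0$ is smooth, then $T_k(g)\geq0$, so $T_k(g)(x,x)$ is a sum of such functions $|s|^2$. By (F1),
$$\int(C_0g-H\Delta g)\,dV\ge0.$$
Thus $\Delta H\le C_0$. In particular $\Delta H$ is a finite measure, and Green's representation formula gives $dH\in L^1$.

### The gradient

For $F\in C^\infty(X,L^k)$, the relation $[\nabla_i,\nabla_{\bar j}]=k\phi_{i\bar j}$ gives
$$nk|F|^2+|\bar\partial F|^2-|\nabla'F|^2=\phi^{i\bar j}\big(\partial_i\langle\nabla_{\bar j}F,F\rangle-\partial_{\bar j}\langle\nabla_iF,F\rangle\big).$$
Take $F=G^N$ with $G\in C^\infty(X,L^a)$ and integrate by parts:
$$\frac{q_{aN}(G^N)}N=\int|G|^{2N-2}\Big(aH|G|^2+\phi^{i\bar j}\big\langle H_{\bar j}\nabla_iG-H_i\nabla_{\bar j}G,\,G\big\rangle\Big)dV.\tag{8}$$
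We now choose $G$ so that this integral detects one derivative of $H$ at one point.

Let $x$ be a Lebesgue point of $H$ and $dH$. Choose coordinates with $\phi_{i\bar j}(x)=\delta_{ij}$, and let $\zeta\in T_x^{1,0}X$ be a unit vector. Let $\sigma\in\mathcal H_b$ be the peak section of (F7). After replacing $\sigma$ by a fixed power, we may assume that $TX\otimes L^b$ is globally generated and that $L^{2b}$ generates $1$-jets. Put $a=2b$.

Choose $\xi\in H^0(X,TX\otimes L^b)$ with $\xi(x)=\zeta\otimes\sigma(x)$. The smooth section $-b^{-1}\nabla_\xi\sigma$ of $L^a$ vanishes at $x$, and its $\bar\partial$ at $x$ is $\sum_j\zeta^jd\bar z_j\otimes\sigma^2$. So we can choose $s_1\in\mathcal H_a$ such that $G_1=-b^{-1}\nabla_\xi\sigma-s_1$ satisfies
$$G_1(x)=0,\qquad\nabla G_1(x)=\sum_j(\zeta^jd\bar z_j-\bar\zeta^jdz_j)\otimes\sigma^2.$$
By compactness, $\xi$ and $s_1$ can be taken bounded independently of $x$ and $\zeta$.

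The displayed $1$-form is purely imaginary. Hence both $\operatorname{Re}\langle G_1,\sigma^2\rangle$ and $|G_1|^2$ are $O(d(x,\cdot)^2)$, uniformly. For a small $\varepsilon>0$ independent of $x$ and $\zeta$, the section $G=\sigma^2+\varepsilon G_1$ therefore satisfies
$$|G(x)|=1,\qquad|G|^2\le1-\tfrac c2\,d(x,\cdot)^2.\tag{9}$$

For $u\in\mathcal H_l$ define
$$D_lu=\sigma^2u+\varepsilon\big(l^{-1}\sigma\nabla_\xi u-b^{-1}u\nabla_\xi\sigma-s_1u\big).$$
The connection terms cancel. So $D_l:\mathcal H_l\to\mathcal H_{l+a}$ is a first-order differential operator with holomorphic coefficients. By (F6) it has symbol $G$.

By Cramer's rule, a holomorphic vector field on an open subset of $X$ lifts to the chart of a valuation $v$ as $y^{-\kappa}\sum_jg_j\partial_{y_j}$, with $g_j$ holomorphic. It therefore lowers $v$ by at most $\operatorname{ld}(v)$. It follows that
$$w_{l+a}(D_lu)\ge w_l(u)-C_2,\qquad C_2=\sup_i(\operatorname{ld}(v_i)+a|c_i|).$$
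The composition $D_{l+(N-1)a}\cdots D_{l+a}D_l$ has symbol $G^N$ and lowers weights by at most $NC_2$. By (7) and Lemma 3,
$$q_{aN}(G^N)\ge-NC_2\int|G|^{2N}dV.$$

By (9), the densities $|G|^{2N-2}/\int|G|^{2N}dV$ are bounded by $CN^ne^{-c'Nd(x,\cdot)^2}$, and their total mass tends to $1$. Divide (8) by $\int|G|^{2N}dV$ and let $N\to\infty$. Since $x$ is a Lebesgue point, we obtain
$$aH(x)-2\varepsilon\operatorname{Re}\sum_j\zeta^jH_j(x)\ge-C_2.$$
The unit vector $\zeta$ was arbitrary, so $dH\in L^\infty$. From now on $H$ denotes its Lipschitz representative.

### End of the proof of Theorem A

Put $R_k=A_k-kT_k(H)+C_0$. By (1),
$$0\le\langle R_ks,s\rangle\le\int\big(C_0|s|^2-H\Delta|s|^2\big)dV.\tag{10}$$
Integrating by parts once and using (F6) gives
$$\|R_k\|\le C_0+\sqrt{nk}\,\|\partial H\|_\infty.\tag{11}$$
Summing (10) over an orthonormal basis bounds $\operatorname{tr}R_k$ by the integral of $B_k$ against the finite measure $C_0-\Delta H$. This is $O(k^n)$, which proves (2). Finally, (2), (F2) and the Lipschitz bound give
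$$\|(A_k-kH(x))e_x\|\le C\sqrt k+k\|(H-H(x))e_x\|\le C\sqrt k,$$
which is (3). ∎

The following fact is needed in §7. It also shows that the variance in Theorem B is not identically zero for $\operatorname{ord}_Y$.

**Lemma 4.** The Hamiltonian of $\operatorname{ord}_Y$ vanishes on $Y$ and is positive outside $Y$.

*Proof.* On $Y$ we have $\mu_k^x=\delta_0$, so $H=0$ there by (3).

If $x\notin Y$, choose a section $s_2$ of a power of $L$ that vanishes on $Y$, with $|s_2(x)|=1$ and $\nabla s_2(x)=0$. For large $M$, the holomorphic section $G=\sigma^Ms_2$ satisfies (9). Let $a$ be its degree. Since $\operatorname{ord}_YG^N\ge N$, the upper bound in (1) gives $q_{aN}(G^N)\ge N\|G^N\|^2$. Let $N\to\infty$ in (8). Since $dH$ is bounded and $\nabla G(x)=0$, we get $aH(x)\ge1$. ∎

## 6. Proof of the central limit theorem

Let $f:X\to\mathbb R^r$ be smooth, with $f(x)=H(x)$. Define
$$\delta_k(x,f)=\frac1{\sqrt k}+k^{n+1/2}\int_X\frac{|H(y)-f(y)|}{(1+\sqrt k\,d(x,y))^{2n+3}}\,dV(y).$$
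Write $A_k=(A_k^1,\dots,A_k^r)$.

**Proposition 5.** For $t\in\mathbb R^r$ and large $k$,
$$\Big|\big\langle e^{it\cdot(A_k-kH(x))/\sqrt k}e_x,e_x\big\rangle-e^{-|\partial(t\cdot f)(x)|^2/2}\Big|\le C(1+|t|)^{2n+6}\,\delta_k(x,f).$$
The constant depends on $x$ and $f$ only through a bound on $\|f\|_{C^2}$.

*Proof.* Write $t=\tau e$ with $|e|=1$ and $\tau\geq0$. Put $g=e\cdot f$ and
$$S=\frac{e\cdot(A_k-kH(x))}{\sqrt k},\qquad S_0=\sqrt k\,\big(T_k(g)-g(x)\big).$$
We construct an approximate solution of $\psi'=iS_0\psi$ and then treat $S-S_0$ as a perturbation.

**Step 1: a pointwise formula.** Let $\xi=\phi^{i\bar j}g_{\bar j}\partial_i$. For $u\in\mathcal H_k$ put $Zu=gu+k^{-1}\nabla_\xi u$. The commutation relation and (F6) give
$$\nabla_{\bar j}Zu=k^{-1}(\partial_{\bar j}\xi^i)\nabla_iu,\qquad\Pi_kZu=T_k(g-k^{-1}\Delta g)u.$$
Thus $\|\bar\partial Zu\|\le Ck^{-1/2}\|u\|$ and $\sup|\bar\partial Zu|\le Ck^{(n-1)/2}\|u\|$. Applying both parts of (F5) to $Zu-\Pi_kZu$, we get
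$$\sup_X\big|T_k(g)u-gu-k^{-1}\nabla_\xi u\big|\le Ck^{n/2-1}\|u\|.\tag{12}$$

**Step 2: moving coherent states.** Let $\gamma$ be the integral curve of the real vector field $i\xi-i\bar\xi$ with $\gamma(0)=x$. The function $g$ is constant along $\gamma$. Trivialize $L$ along $\gamma$ by a parallel unit frame, and define $K_\theta\in\mathcal H_k$ by $\langle u,K_\theta\rangle=u(\gamma(\theta))$.

The derivative of $u(\gamma(\theta))$ is $i\nabla_\xi u$. So (12) says that, in norm,
$$K_\theta'=-ik\big(T_k(g)-g(x)\big)K_\theta+O(k^{n/2}).$$
Put $\psi_s=K_{-s/\sqrt k}/\|K_0\|$. Then $\psi_0=e_x$, $\|\psi_s\|\le C$, and
$$\psi_s'=iS_0\psi_s+O(k^{-1/2}).\tag{13}$$

For small $\theta$ we have $\gamma(\theta)=\exp_x(\zeta+\bar\zeta)$ with $\zeta=i\theta\xi(x)+O(\theta^2)$. The arc of $\gamma$ and the geodesic with the same endpoints bound an area $O(|\theta|^3)$. So the two parallel transports in $L^k$ differ by a phase $O(k|\theta|^3)$. Now (F3) gives
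$$\langle\psi_\tau,\psi_0\rangle=e^{-\tau^2|\partial g(x)|^2/2}+O\big((1+\tau)^3k^{-1/2}\big).\tag{14}$$
If $\tau/\sqrt k$ is not small, this bound is trivial.

**Step 3: the perturbation.** Put $\eta=(1+\tau)^{2n+4}\delta_k(x,f)$ and $Q=S-S_0$. We claim that for $|s|,|s'|\le\tau$,
$$|\langle Q\psi_s,\psi_{s'}\rangle|\le C\eta,\qquad\|Q\psi_s\|^2\le C\eta.\tag{15}$$
The operator $Q$ is a linear combination, with bounded coefficients, of the operators
$$k^{-1/2}\,\mathrm{Id},\qquad\sqrt k\,T_k(H^a-f^a),\qquad k^{-1/2}R_k^a.$$
It suffices to prove (15) for each of them. This is clear for the first. For the others we drop the index $a$.

Since $d(x,\gamma(-s/\sqrt k))\le C\tau/\sqrt k$, (F2) gives, at each point $y$,
$$|\psi_s|^2+k^{-1}\big|\Delta|\psi_s|^2\big|\le\frac{C(1+\tau)^{2n+4}k^n}{(1+\sqrt k\,d(x,y))^{2n+4}}.\tag{16}$$
Hence $\sqrt k\int|H-f||\psi_s||\psi_{s'}|\,dV\le C\eta$. Since $|H-f|\le C\,d(x,\cdot)$, we also get $k\int|H-f|^2|\psi_s|^2dV\le C\eta$. This proves (15) for $\sqrt k\,T_k(H-f)$.

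For the last operator, (10) and (16) give
$$\langle R_k\psi_s,\psi_s\rangle\le\int(C_0-\Delta f)|\psi_s|^2dV-\int(H-f)\,\Delta|\psi_s|^2\,dV\le C\sqrt k\,\eta.$$
Since $R_k\ge0$, the Cauchy–Schwarz inequality gives the first bound in (15) for $k^{-1/2}R_k$. The second follows from (11):
$$k^{-1}\|R_k\psi_s\|^2\le k^{-1}\|R_k\|\langle R_k\psi_s,\psi_s\rangle\le C\eta.$$

**Step 4: Duhamel's formula.** Put $r_s=\psi_s'-iS\psi_s$. By (13) and (15), for $|s|,|s'|\le\tau$,
$$\|r_s\|\le C\sqrt\eta,\qquad|\langle r_s,\psi_{s'}\rangle|\le C\eta.$$
For $|s'|\le\tau$ we have
$$\psi_{s'}-e^{is'S}\psi_0=\int_0^{s'}e^{i(s'-s)S}r_s\,ds.$$
In particular $\|\psi_{s'}-e^{is'S}\psi_0\|\le C\tau\sqrt\eta$. Take $s'=\tau$ in the formula, pair with $\psi_0$, and use this norm bound:
$$\langle\psi_\tau-e^{i\tau S}\psi_0,\psi_0\rangle=\int_0^\tau\langle r_s,e^{i(s-\tau)S}\psi_0\rangle\,ds=\int_0^\tau\langle r_s,\psi_{s-\tau}\rangle\,ds+O(\tau^2\eta).$$
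The right side is $O((\tau+\tau^2)\eta)$. Together with (14), this proves the proposition. ∎

**Proof of Theorem B, part 1.** Choose a smooth $f$ with the same value and differential as $H$ at $x$. Then $|H-f|\le C\,d(x,\cdot)$ everywhere, and $H-f=o(d(x,\cdot))$ at $x$. Rescaling by $\sqrt k$ and using dominated convergence gives $\delta_k(x,f)\to0$.

Put $f_k=f+H(x_k)-f(x_k)$. The added constant is $o(k^{-1/2})$. The denominators in $\delta_k$ centred at $x_k$ and at $x$ are comparable, so $\delta_k(x_k,f_k)\to0$. Proposition 5 at $x_k$ and Lévy's continuity theorem prove the convergence. Rademacher's theorem gives differentiability almost everywhere. ∎

**Proof of Theorem B, part 2.** Suppose that $f$ is smooth, has the same value and differential as $H$ at $x$, and satisfies
$$\int_{B(x,\rho)}|H-f|\,dV\le C_x\rho^{2n+2}\qquad\text{for all }\rho>0.\tag{17}$$
Summing over dyadic annuli gives $\delta_k(x,f)=O(k^{-1/2})$, and Proposition 5 gives the assertion. Where $H$ is $C^2$, (17) holds locally uniformly by Taylor's formula.

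It remains to prove (17) for almost every $x$. We may treat one component of $H$ at a time. In a holomorphic chart, $H$ is a continuous supersolution of the uniformly elliptic equation $\phi^{i\bar j}u_{i\bar j}=C_0$. Such a function is touched from below by a quadratic polynomial at almost every point. This follows from Lin's $W^{2,\varepsilon}$ estimate; see [CC, §7.1].

Let $x$ be such a point at which $H$ is also differentiable, and let $f$ be a smooth function equal to the polynomial near $x$. Then $df(x)=dH(x)$. Near $x$, the function $H-f$ is nonnegative, vanishes at $x$, and satisfies $\Delta(H-f)\le C_x$. The weak Harnack inequality [GT, Theorem 8.18] gives, for small $\rho$,
$$\rho^{-2n}\int_{B(x,\rho)}(H-f)\,dV\le C\Big(\inf_{B(x,\rho/2)}(H-f)+C_x\rho^2\Big)=CC_x\rho^2.$$
For larger $\rho$, (17) is trivial. ∎

**Proof of the Corollary.** We have $B_{k,\lambda}(x_k)=B_k(x_k)\,\mu_k^{x_k}([k\lambda,\infty))$. Weak convergence to a law without atoms implies uniform convergence of the distribution functions, so the formula follows from Theorem B.

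Let $Z$ be the set where $dH$ vanishes or does not exist. Then $\int_Z|dH|\,dV=0$. By the coarea formula, $Z\cap\{H=\lambda\}$ has zero $(2n-1)$-dimensional measure for almost every $\lambda$. ∎

## 7. Proof of Theorem C

The example is a ruled surface in which $Y_1$ meets each fibre twice. A coherent state then splits between two points of $Y_1$, and these points give different values to the second coordinate.

### A lemma on $\mathbb P^1$

Let $k$ be odd. Let $W_k=H^0(\mathbb P^1,\mathcal O(k))$ be the space of polynomials of degree at most $k$, with the Fubini–Study norm. Its Bergman function is $k+1$. Put $p=1/2$ and $q=-1/2$. The involution $\iota(z)=-z$ acts unitarily on $W_k$.

Let $W(a,b)\subset W_k$ be the subspace of polynomials vanishing to order at least $a$ at $p$ and at least $b$ at $q$. For $0\le j\le(k-1)/2$, the space
$$G_j=W(j,j)\ominus W(j+1,j+1)$$
is two-dimensional and $\iota$-invariant. Choose an orthonormal basis $\xi_j,\eta_j$ of $G_j$ with $\xi_j\in W(j,j+1)$. Then $\iota\xi_j$ spans $G_j\cap W(j+1,j)$ and is linearly independent of $\xi_j$. So it is a multiple of $\eta_j+t_j\xi_j$ for some $t_j\in\mathbb C$. Put
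$$\theta_k=\frac1{k+1}\sum_j|\xi_j|^2,\qquad\text{so that}\qquad 1-\theta_k=\frac1{k+1}\sum_j|\eta_j|^2.$$

**Lemma 6.** $\displaystyle\liminf_{k\text{ odd}}\int_{\mathbb P^1}\theta_k(1-\theta_k)\,dV>0$.

*Proof.* Suppose the integral tends to $0$ along a subsequence. Let $P$ be the orthogonal projection onto the span of the $\xi_j$. Since $T_k(\theta_k)^2\le T_k(\theta_k^2)$, expanding the square gives
$$\|P-T_k(\theta_k)\|_{HS}^2\le(k+1)\int\theta_k(1-\theta_k)\,dV=o(k).$$

Let $D$ be the operator on $W_k$ with eigenvalue $a$ on $(z-p)^a(z-q)^{k-a}$, for $0\le a\le k$. It is the action on $W_k=\operatorname{Sym}^kW_1$ of a fixed element of $\mathfrak{gl}_2$. By (F6), $D/k=T_k(F)+O(1/k)$ for a fixed smooth function $F$.

By (F4), the operators $(1-\Pi_k)F\Pi_k$ and $(1-\Pi_k)\bar F\Pi_k$ have norm $O(k^{-1/2})$. Since $0\le\theta_k\le1$, it follows that $\|[T_k(F),T_k(\theta_k)]\|=O(k^{-1/2})$. Hence
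$$\|[D/k,P]\|_{HS}^2=o(k).$$
Modulo $W(j+1,j+1)$, the vectors $\xi_j$ and $\eta_j+t_j\xi_j$ are eigenvectors of $D$, with eigenvalues $j$ and $k-j$. So $\langle D\eta_j,\xi_j\rangle=(k-2j)t_j$. Therefore $\sum_j(1-2j/k)^2|t_j|^2=o(k)$, which implies
$$\sum_j\min(1,|t_j|)=o(k).\tag{18}$$

Let $J_p$ and $J_q$ be the weight operators of $\operatorname{ord}_p$ and $\operatorname{ord}_q$ on $W_k$. They are the Lie algebra actions of the orthogonal projections of $W_1$ onto $\mathbb C(z-p)$ and $\mathbb C(z-q)$. In particular they are first-order differential operators with spectrum $\{0,\dots,k\}$.

It follows that $J_p\xi_j-j\xi_j\in W(j+1,j)$. The component of this vector in $G_j$ is therefore $b_j(\eta_j+t_j\xi_j)$, where $b_j=\langle J_p\xi_j,\eta_j\rangle$ has modulus at most $k$. Thus
$$\langle J_p\xi_j,\xi_j\rangle=j+O\big(k\min(1,|t_j|)\big).$$
The same estimate holds for $\langle J_q\eta_j,\eta_j\rangle$, because $J_q=\iota J_p\iota$ and $\eta_j$ is within $O(|t_j|)$ of a unimodular multiple of $\iota\xi_j$. Summing over $j$ and using (18),
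$$\operatorname{tr}(PJ_p)+\operatorname{tr}((1-P)J_q)=\tfrac14k^2+o(k^2).\tag{19}$$

On the other hand, the angle between $z-p$ and $z-q$ in $W_1$ has sine $4/5$. So $J_p-J_q$ has eigenvalues $\frac45(2a-k)$, $0\le a\le k$, and the negative ones add up to $-(k+1)^2/5$. The left side of (19) therefore equals
$$\operatorname{tr}J_q+\operatorname{tr}P(J_p-J_q)\ge\frac{k(k+1)}2-\frac{(k+1)^2}5=\tfrac3{10}k^2+O(k).$$
This contradicts (19). ∎

### The surface

Let $E$ be an elliptic curve with origin $o$, and let $\iota$ act on $E$ as translation by a point of order $2$. Pull back a positive Hermitian line bundle from $E/\iota$ to a bundle $L_E$. Put $V_k=H^0(E,L_E^k)$, with Bergman function $B_k^E$.

The diagonal action of $\iota$ on $E\times\mathbb P^1$ is free. Let $X$ be the quotient, and let $L$ be the positive Hermitian line bundle induced by $L_E\boxtimes\mathcal O(1)$. Then $\mathcal H_k=(V_k\otimes W_k)^\iota$. We use the product norm, since rescaling the norm does not change $\mathfrak m_k^x$. Let $Y_1\cong E$ be the image of $E\times\{p\}$, and let $Y_2$ be the image of $(o,p)$.

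The sections $s_\alpha$ with $\alpha_1=j$ span $(V_k\otimes G_j)^\iota$. The elements of this space are
$$[f]_j=f\otimes\xi_j+\iota f\otimes\iota\xi_j\qquad(f\in V_k),$$
and $\nu([f]_j)=(j,\operatorname{ord}_of)$.

Let $h$ be the Hamiltonian of $\operatorname{ord}_o$ on $E$. By Lemma 4 and continuity, there are numbers $0<a<b$ and a neighbourhood $U$ of $\iota o$ such that
$$h(\iota y)<a<b<h(y)\qquad(y\in U).$$
Fix $y\in U$. The vector $\iota e_y$ is a coherent state at $\iota y$. So by (3) there are unit vectors $f,g\in V_k$ with
$$\|f-e_y\|\to0,\quad\operatorname{ord}_of\ge bk,\qquad\|g-\iota e_y\|\to0,\quad g\perp\{\operatorname{ord}_o\ge ak\}.$$
Define elements of $(V_k\otimes G_j)^\iota$, each of norm at most $2$, by
$$u_j=[f]_j,\qquad v_j=\iota g\otimes\eta_j+g\otimes\iota\eta_j.$$

The section $u_j$ lies in the span of the $s_{(j,i)}$ with $i\ge bk$. For any $f'\in V_k$ we have
$$\langle[f']_j,v_j\rangle=2\langle f',g\rangle\langle\iota\xi_j,\eta_j\rangle,$$
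which vanishes if $\operatorname{ord}_of'\ge ak$. So $v_j$ lies in the span of the $s_{(j,i)}$ with $i<ak$.

At the point $y$, both $|f|^2$ and $|\iota g|^2$ equal $(1+o(1))B_k^E(y)$. By (F2), both $|\iota f|^2$ and $|g|^2$ are $o(B_k^E(y))$ there. Put $\widetilde B=(k+1)B_k^E(y)$. Then, uniformly in $z\in\mathbb P^1$,
$$\sum_j|u_j(y,z)|^2=(\theta_k(z)+o(1))\widetilde B,\qquad\sum_j|v_j(y,z)|^2=(1-\theta_k(z)+o(1))\widetilde B.$$
The $u_j$ are mutually orthogonal, and so are the $v_j$. The Bergman function of the subspace $(V_k\otimes W_k)^\iota$ at $(y,z)$ is at most $\widetilde B$. If $x\in X$ is the image of $(y,z)$, we conclude that
$$\mathfrak m_k^x(\alpha_2/k\ge b)\ge\tfrac14\theta_k(z)-o(1),\qquad\mathfrak m_k^x(\alpha_2/k<a)\ge\tfrac14(1-\theta_k(z))-o(1).$$
Therefore
$$\operatorname{Var}_{\mathfrak m_k^x}(\alpha_2/k)\ge\frac{(b-a)^2}{16}\,\theta_k(z)(1-\theta_k(z))-o(1).$$
Integrating over $U\times\mathbb P^1$, with dominated convergence in $y$, and applying Lemma 6 proves Theorem C. ∎
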